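\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\mm}{\mathbf m}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Brownian half-plane excursion and the conformally invariant distance on CLE$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
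Aru, Holden, Powell and Sun coupled a Brownian half-plane excursion $(A,B)$ with a critical Liouville quantum gravity disk and an independent uniform CLE$_4$ exploration. The coordinate $A$ measures a field-dependent distance from the loops to the boundary. They conjectured that it is a Lamperti transform of the conformally invariant distance of Werner and Wu. We prove this conjecture and show that the constant in it is $\pi/2$. The excursion therefore determines the conformally invariant distance of every loop to the boundary, by an explicit formula. We deduce that CLE$_4$ metric balls grown from the boundary cut out independent quantum disks, and we identify the scaling limit of distances to the root in $3/2$-stable maps.
\end{abstract}

\tableofcontents

\section{Introduction}

Mating of trees theorems describe a Liouville quantum gravity (LQG) surface, together with a conformally invariant structure drawn on it, through a planar Brownian motion. The subcritical theory is due to Duplantier, Miller and Sheffield \cite{DMS}. Its critical counterpart is the main theorem of Aru, Holden, Powell and Sun \cite[Theorem 5.5]{AHPS}. That theorem constructs a Brownian half-plane excursion $(A,B)$ from a critical quantum disk, an independent uniform exploration of a nested CLE$_4$, and some coin tosses. Boundary lengths are displacements of $B$. The coordinate $A$, called the quantum natural distance to the boundary, is obtained by counting small components along the exploration.

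The uniform exploration also has a clock of its own, which does not involve the field. Werner and Wu \cite{WW} build the exploration from a Poisson process of SLE$_4$ bubbles, and read the arrival time $\dd(\cL)$ of a loop $\cL$ as its distance to the boundary. Kammerer, Kavvadias, Miller and Tian \cite{KKMT} recently proved that this is the distance to the boundary for a canonical conformally invariant metric on CLE$_4$. The theorem of \cite{AHPS} does not say how $A$ and $\dd$ are related, or whether the excursion retains $\dd$ at all. A Lamperti type relation is conjectured in \cite[Section 5.2.3]{AHPS}.

The closest earlier work is by Kammerer \cite{Kam}. He showed that the exploration, run for a fixed \emph{quantum} time, cuts out independent quantum disks, extending a theorem of Ang and Gwynne \cite{AG}. He also showed that, along a branch, $\dd$ is obtained from the Lamperti transform of $A$ by a continuous increasing time change with stationary increments. In \cite[Section 7.2]{Kam} he argued heuristically that this time change is not linear. The later papers \cite{KKMT} announce that the two distances will be shown to agree in future work. We are not aware of a written proof.

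\subsection{Contributions}

We first give an informal version of the result. The precise one is Theorem \ref{thm:main}.

\begin{theorem}
Consider the coupling of \cite[Theorem 5.5]{AHPS}. Choose the unit of time so that the outermost loop around a fixed point is discovered at a time of mean one. For a loop $\cL$, let $D_u$ be the unexplored component that contains $\cL$ at time $u$. Then almost surely, for every $\cL$:
\begin{itemize}
\item the quantum natural distance of $\cL$ to the boundary is $\frac\pi2\int_0^{\dd(\cL)}\nu_h(\partial D_u)\,du$;
\item $\dd(\cL)$ is an explicit functional of the Brownian excursion alone.
\end{itemize}
\end{theorem}

We also obtain the following.
\begin{itemize}
\item The components left unexplored at a fixed \emph{conformally invariant} distance from the boundary are independent quantum disks given their lengths. Along the locally largest branch, the logarithm of the length is an explicit L\'evy process (Corollary \ref{cor:markov}).
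\item An SLE$_4$ bubble cuts a critical disk into two independent critical disks, with an explicit law for their lengths (Corollary \ref{cor:bubble}).
\item The distances from the root to the large faces of $3/2$-stable maps converge to $\dd$ (Corollary \ref{cor:maps}).
\end{itemize}

The proof compares the two clocks through a family of observables $V_\alpha$, $\alpha\in(1,2)$, namely subcritical chaos measures weighted by a power of the conformal radius. The rate at which discovered loops accumulate $V_\alpha$ can be computed exactly in both clocks. As $\alpha\downarrow1$, $(\alpha-1)V_\alpha$ converges to the critical boundary length, and this forces the Lamperti relation.

The observables have several precedents. Weighting by a conformal radius to change a Liouville insertion is a device of Ang, Remy and Sun \cite{ARS}. One-sided approximations of quantum length through the conformal radius appear in Powell and Sep\'ulveda \cite{PS}. The limit $\alpha\downarrow1$ is analogous to Madaule's result \cite{Mad} for branching random walk.

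\subsection{Outline}

Section \ref{sec:bg} states the results on the exploration that we take from the literature. Section \ref{sec:chaos} concerns a single quantum disk and proves the convergence of $(\alpha-1)V_\alpha$. Section \ref{sec:clocks} proves the Lamperti relation along one branch. Section \ref{sec:main} contains the main theorem, its corollaries and a short discussion.

Throughout, $\CR(x,D)$ is the conformal radius, $\Aut$ is the group of conformal automorphisms of $\D$, $\cQ=\mathbb Q^2\cap\D$, and
\[
\alpha\in(1,2),\qquad \delta=\alpha-1,\qquad \lambda=\frac{(2-\alpha)^2}{2},\qquad k_\alpha=\Gamma(\delta)\Gamma(2-\delta)=\frac{\pi\sqrt{2\lambda}}{\sin(\pi\sqrt{2\lambda})}.
\]
Note that $\delta k_\alpha\to1$ as $\alpha\downarrow1$.

\section{The uniform CLE$_4$ exploration of a critical quantum disk}\label{sec:bg}

\subsection{Background on the uniform exploration}

We follow \cite{WW} and \cite[Section 2.1]{AHPS}. Let $M$ be the SLE$_4$ bubble measure in $\D$ with uniformly distributed root. It is an $\Aut$-invariant infinite measure on simple loops $\eta$ that meet $\partial\D$ only at their root. We write $M_D$ for its conformal image in a simply connected domain $D$, and we fix the unit of time by
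\begin{equation}\label{eq:unit}
M(0\in\inn\eta)=1 .
\end{equation}

A bubble is encoded by an excursion of a Brownian motion of speed $4$. It surrounds $0$ when the excursion reaches $2\pi$, and then $-\log\CR(0,\inn\eta)$ is the time taken to do so. By Williams' description of such excursions, this time is distributed as the hitting time of $\pi$ by a three-dimensional Bessel process started at $0$. Its exponential moment of order $\lambda$ is $k_\alpha$. By conformal invariance, for $x\in D$,
\begin{equation}\label{eq:cr}
\int \one_{\{x\in\inn\eta\}}\CR(x,\inn\eta)^{-\lambda}\,M_D(d\eta)=k_\alpha\CR(x,D)^{-\lambda}.
\end{equation}

For $z\in\cQ$, let $D_u(z)$ be the unexplored component containing $z$ at time $u$ in the nested, branching exploration. Let $D_{u-}(z)$ be the component containing $z$ of the interior of $\bigcap_{v<u}D_v(z)$. We use two properties.
\begin{itemize}
\item[(E1)] Map each loop found by the branch towards $z$ from $D_{u-}(z)$ to $\D$, by the Riemann map normalized at $z$. The images form a Poisson process with intensity $du\otimes M$ for the filtration of the exploration. When a loop $\eta$ is found, $D_u(z)$ is the component of $D_{u-}(z)\setminus\eta$ containing $z$. Moreover $D_v(z)\uparrow D_u(z)$ as $v\downarrow u$.
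\item[(E2)] Two branches agree until their targets are separated. They then continue as independent uniform explorations of the two components.
\end{itemize}
We write $\dd(\cL)$ for the time at which $\cL$ is found. For an outermost loop this is the distance of Werner and Wu. For a nested loop, it is the sum of these distances over the successive generations.

\subsection{Critical Liouville quantum gravity}

For a field $\phi$ and a conformal map $f$, put $f^*\phi=\phi\circ f+2\log|f'|$. A quantum surface is a pair $(D,\phi)$ modulo these changes of coordinates. The critical area and length measures $\mu_\phi,\nu_\phi$ are normalized as in \cite[Section 4.1]{AHPS}.

A \emph{unit disk} means the critical quantum disk of boundary length one of \cite[Definition 4.3]{AHPS}, without marked points. A \emph{critical disk} of length $\ell$ is obtained by adding $\log\ell$ to its field. Fields carry the $H^{-1}_{\rm loc}$ topology.

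We recall that $\nu_{\phi+g}=e^g\nu_\phi$ for continuous $g$. For the fields considered here, $\nu_\phi$ has no atoms and has full support. For the free field, the mass of a boundary arc has finite negative moments. See \cite{Pow}.

\subsection{The locally largest branch and the Brownian excursion}

Let $(\D,h)$ be a unit disk, independent of the exploration. Let $\cG_u$ be the usual augmentation of the filtration generated by $h$ and the exploration up to time $u$.

The \emph{locally largest branch} $(C_u)_{u<\zeta}$ stays outside each loop that it finds. When the unexplored domain splits, it follows the component with the larger boundary length, and the other component is said to be \emph{cut off}. We write $\cL_j$ for the loops it finds, $u_j$ for their times, $U_j$ for their interiors and $\ell_j$ for their quantum lengths.

Let $\xi$ be the L\'evy process with $\E[e^{q\xi_t}]=e^{t\Psi(q)}$, where
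\begin{equation}\label{eq:psi}
\Psi(q)=-2q+\int_{1/2}^\infty\big(x^q-1-q(x-1)\big)\frac{dx}{x^2(x-1)^2}.
\end{equation}

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Kam}}]\label{thm:kam}
There is an increasing homeomorphism $a:[0,\zeta)\to[0,\zeta_q)$, with inverse $\sigma$, such that the c\`adl\`ag boundary length process $Y_s$ of $C_{\sigma(s)}$ has the following properties.
\begin{itemize}
\item[(a)] $Y_s=\exp\xi(\int_0^s dr/Y_r)$ for a copy of $\xi$, and $\int_0^{\zeta_q}dr/Y_r=\infty$. The positive jumps of $Y$ are the lengths of the loops, and its negative jumps are minus the lengths of the cut-off domains.
\item[(b)] Fix $s$ and condition on $Y|_{[0,s]}$, on the event $s<\zeta_q$. Then $(C_{\sigma(s)},h)$, the loop interiors and the domains cut off so far are independent critical disks with the corresponding lengths.
\end{itemize}
\end{theorem}

The quantum clock $a$ is normalized so that $a(u)=\lim_{\eps\to0}\eps\,\#\{s\le a(u):|\Delta Y_s|\in[\eps,2\eps]\}$. In particular $a(u)$ and $y_u:=Y_{a(u)}$ are $\cG_u$-adapted. By (a), the points $(a(u_j),\ell_j)$ have compensator
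\begin{equation}\label{eq:kernel}
\frac{Y_s^2}{\ell^2(Y_s+\ell)^2}\,ds\,d\ell
\end{equation}
in the filtration of $Y$.

Next let $(A,B)$ be the excursion from $(0,1)$ to $(0,0)$ of \cite[Theorem 5.5]{AHPS}. For $0\le b<A_t$, let $(t_-,t_+)$ be the component of $\{A>b\}$ that contains $t$, and put
\[
Z_t(b)=B_{t_-}-B_{t_+}.
\]
We use the following dictionary, from \cite[Theorem 5.5 and Section 5.2]{AHPS} and \cite{AdS}.
\begin{itemize}
\item The unexplored components correspond, with the same genealogy, to the sub-excursions above the levels $b$ of $A$. The level is the quantum natural distance, the duration is the area, and $|Z_t(b)|$ is the boundary length.
\item The interior of a loop $\cL$ corresponds to a sub-excursion whose starting time we call $t(\cL)$. A point $z$ sampled from $\mu_h$ corresponds to a time $t_z$.
\item Parametrized by the level, the locally largest length is the self-similar process with exponent $\frac2\pi\Psi$ \cite[Theorem 1.1]{AdS}.
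\end{itemize}
Counting small jumps in the last item and in Theorem \ref{thm:kam} shows that
\begin{equation}\label{eq:level}
C_u\text{ is at level }\tfrac\pi2\,a(u).
\end{equation}

Although the locally largest branch depends on $h$, it inherits the Poisson structure.

\begin{lemma}\label{lem:comp}
There is a predictable process of domains $C_{u-}$, equal to $C_u$ for all but countably many $u$, such that $C_{u_j}$ is the outer component of $C_{u_j-}\setminus\cL_j$ and, for every $\cG$-predictable $\Phi\ge0$,
\[
\E\sum_j\Phi(u_j,\cL_j)=\E\int_0^\zeta\!\!\int\Phi(u,\eta)\,M_{C_{u-}}(d\eta)\,du .
\]
\end{lemma}

\begin{proof}
Write $\cQ=\{z_1,z_2,\dots\}$. Let $T_i$ be the first time that $z_i\notin C_u$, with $T_i=\zeta$ if there is none. The intervals $I_i=(\max_{k<i}T_k,T_i]$ are disjoint and predictable, and they cover $(0,\zeta)$. Set $C_{u-}=D_{u-}(z_i)$ on $I_i$.

On $I_i\cap(0,\zeta)$, the branch towards $z_i$ and the locally largest branch find the same loops. This is clear before $T_i$. At time $T_i$, either both find a loop surrounding $z_i$, or $z_i$ is separated from some $w\in\cQ\cap C_{T_i}$ with $w\notin D_{T_i-}(z_i)$. A separation time of the second kind is predictable, because it is the debut of the predictable set $\{u:w\notin D_{u-}(z_i)\}$ and belongs to that set. By (E1), no loop is found at such a time.

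Since $h$ is independent of the exploration, (E1) holds for $(\cG_u)$. We apply the compensation formula on each $I_i$ and sum over $i$.
\end{proof}

\section{Convergence of weighted chaos to the boundary length}\label{sec:chaos}

Let $\cM^\alpha_\phi(dx)=\lim_{r\to0}r^{\alpha^2/2}e^{\alpha\phi_r(x)}dx$ be the subcritical chaos of a field $\phi$, where $\phi_r$ denotes the circle average. On a simply connected domain $D$, define
\[
V_\alpha^{D,\phi}(dx)=\one_D(x)\CR(x,D)^{-\lambda}\cM^\alpha_\phi(dx),\qquad V_\alpha(D,\phi)=V_\alpha^{D,\phi}(D).
\]

The change of coordinates rule for $\cM^\alpha$ holds almost surely for all conformal maps at once \cite{SW}. It shows that $\cM^\alpha_{f^*\phi}$ is $|f'|^{-\lambda}$ times the pullback of $\cM^\alpha_\phi$. Hence $V_\alpha^{D,\phi}$ is a measure on the quantum surface, independent of the embedding. Adding $\log\ell$ to the field multiplies it by $\ell^\alpha$.

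The main result of this section is the following.

\begin{proposition}\label{prop:chaos}
Let $(\D,\phi)$ be a unit disk and write $V_\alpha=V_\alpha(\D,\phi)$.
\begin{itemize}
\item[(i)] $\E[V_\alpha]=\pi^{-\delta}\Gamma(\delta)$, and $\delta V_\alpha\to1$ in $L^2$ as $\alpha\downarrow1$.
\item[(ii)] There is a deterministic sequence $\alpha_n\downarrow1$ such that, almost surely, $\delta_nV^{\D,\phi}_{\alpha_n}\to\nu_\phi$ weakly on $\overline\D$. Here $\delta_n=\alpha_n-1$.
\end{itemize}
\end{proposition}

We first express the unit disk in terms of a free field. We then compute the first moment of $V_\alpha$ and bound the second. Part (ii) follows from (i) by a Cameron--Martin argument.

\subsection{Uniform embedding of the critical disk}

Let $\fh$ be the free boundary Gaussian free field on $\D$ with covariance
\[
G(x,y)=-\log|x-y|-\log|1-x\bar y|,
\]
and put $L=\nu_\fh(\partial\D)$. Let $\mm$ be the Haar measure of the unimodular group $\Aut$, normalized so that its image under $f\mapsto f(0)$ is $(1-|x|^2)^{-2}dx$. The next lemma is the critical case of the uniform embedding theorem of Ang, Holden and Sun \cite{AHS}.

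\begin{lemma}\label{lem:unif}
We have $\E[L^p]=\pi^p\Gamma(1-p)$ for $p<1$. For any embedding $(\D,\phi)$ of a unit disk and any measurable $F\ge0$,
\begin{equation}\label{eq:unif}
\Pi(F):=\E\int F(f^*\phi)\,\mm(df)=\frac1\pi\,\E\big[L^2F(\fh-\log L)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=2-\eps$ and $Q=2/\gamma+\gamma/2$. Let $\nu^\eps$ be $(2\eps)^{-1}$ times the usual $\gamma$-LQG length. Let $\phi^\eps$ be the $\gamma$-LQG disk of $\nu^\eps$-length one, and put $L_\eps=\nu^\eps_\fh(\partial\D)$. We use four known facts.
\begin{enumerate}
\item For a suitable embedding, $(\phi^\eps,\nu^\eps_{\phi^\eps})$ converges in law to $(\phi,\nu_\phi)$ \cite[Lemma 4.5 and Remark 4.9]{AHPS}. Also $\nu^\eps_\fh\to\nu_\fh$ in probability \cite{APS}.
\item For $p<4/\gamma^2$, $\E[L_\eps^p]=(\pi/\eps)^p\,\Gamma(1-p\gamma^2/4)\,\Gamma(1-\gamma^2/4)^{-p}$ \cite[Theorem 1.1]{Remy}.
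\item The infinite measure on $\gamma$-LQG disks, embedded according to Haar measure, is a multiple of the law of $\fh+c$, with $c$ sampled from $e^{-Qc}dc$ \cite[Theorem 1.2]{AHS}.
\item In the usual normalization, the area of the disk of length one is inverse gamma, with shape $4/\gamma^2$ and scale $1/(4\sin(\pi\gamma^2/4))$ \cite{AG21}, \cite[Theorem 1.3]{ARS}.
\end{enumerate}
The first two facts give the moments of $L$. Disintegrating the third over the boundary length gives a constant $C_\eps$ such that
\begin{equation}\label{eq:unifsub}
\E\int F(\phi^\eps\circ f+Q\log|f'|)\,\mm(df)=C_\eps\,\E\big[L_\eps^{2Q/\gamma}F(\fh-\tfrac2\gamma\log L_\eps)\big].
\end{equation}

To find $C_\eps$, let $F$ be the integral of a test function $g\ge0$ against the usual area measure $\cM^\gamma$. Apply Girsanov's theorem on the right and let $g$ concentrate at $0$, where $G(\cdot,0)$ vanishes on $\partial\D$. This gives
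\[
C_\eps\,\E\big[L_\eps^{4/\gamma^2-1}\big]=\E\big[\cM^\gamma_{\phi^\eps}(\D)\big]=\frac{(2\eps)^2}{4\sin(\pi\gamma^2/4)\,(4/\gamma^2-1)} .
\]
The expectation on the left tends to $1$ by the second fact. Hence $C_\eps\to1/\pi$.

It remains to pass to the limit in \eqref{eq:unifsub}. Call a probability measure on $\partial\D$ \emph{$r$-spread} if every arc of length $r$ has mass at most $1/3$. Outside some compact set $\mathcal K_r\subset\Aut$, every $f$ maps the complement of an arc of length $r$ into an arc of length $r$. So if a measure and its pullback under $f$ are both $r$-spread, then $f\in\mathcal K_r$.

Fix a smooth probability density $\chi$ with compact support in $\D$. Let $F$ be a bounded continuous function of the pair formed by the field and its length measure. Suppose that $F$ vanishes unless the measure is $r$-spread and the $\chi$-average of the field is at least $-K$.

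On the left of \eqref{eq:unifsub}, the integrand is supported in a translate of $\mathcal K_r$. The integral is therefore at most $\|F\|_\infty\mm(\mathcal K_r)$. Couple the disks so that they converge almost surely. Since $\nu_\phi$ has no atoms, the length measures are eventually $r'$-spread for some $r'\le r$, and the integral is then over $\mathcal K_{r'}$. Dominated convergence shows that the left side converges.

On the right, $L_\eps^{2Q/\gamma}\le e^{Q((\fh,\chi)+K)}$ wherever $F\ne0$, so dominated convergence applies there too. Thus \eqref{eq:unif} holds for these $F$. They determine both measures, since neither one charges length measures with atoms.
\end{proof}

The same bound on $L$ shows that $\Pi$ is finite on each of the open sets $\{(\phi,\chi)>-K\}$.

\subsection{Proof of Proposition \ref{prop:chaos}(i)}

\emph{Step 1: two moment formulas.} Since $\lambda+\alpha^2/2=1+\delta^2$, the mean of $V^{\D,\fh}_\alpha$ has density $(1-|x|^2)^{-1-\delta^2}$. For $k\in\{0,1\}$, apply \eqref{eq:unif} to $F(\phi)=V_\alpha(\D,\phi)^k\int g\,dV_\alpha^{\D,\phi}$. This gives
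\[
\E[V_\alpha^{k+1}]\int\frac{g(x)\,dx}{(1-|x|^2)^2}=\frac1\pi\,\E\Big[L^{2-(k+1)\alpha}\,V_\alpha(\D,\fh)^k\int g\,dV_\alpha^{\D,\fh}\Big].
\]
By Girsanov's theorem, rooting the chaos at $x$ adds $\alpha G(\cdot,x)$ to $\fh$. As $x\to0$, this function tends to $0$ uniformly on $\partial\D$. Letting $g$ concentrate at $0$ with $k=0$, we get
\[
\E[V_\alpha]=\pi^{-1}\E[L^{2-\alpha}]=\pi^{-\delta}\Gamma(\delta).
\]
In particular $\delta\,\E[V_\alpha]\to1$, and it suffices to show that
\begin{equation}\label{eq:goal}
\limsup_{\alpha\downarrow1}\ \delta^2\,\E[V_\alpha^2]\le1 .
\end{equation}

Take $k=1$ and $\delta\le1/32$, and root the second copy of the chaos at $y$. As $x\to0$, we have $e^{\alpha^2G(x,y)}\to|y|^{-\alpha^2}$ uniformly on $\{|y|\ge1/2\}$ and in $L^1(\{|y|\le1/2\})$. With $\Lambda_y=\int_{\partial\D}|w-y|^{-2\alpha}\nu_\fh(dw)$ and $y_t=\sqrt{1-e^{-t}}$, we obtain
\begin{align}
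\E[V_\alpha^2]&=\frac1\pi\int_\D|y|^{-\alpha^2}(1-|y|^2)^{-1-\delta^2}\,\E[\Lambda_y^{-2\delta}]\,dy\notag\\
&=\int_0^\infty(1-e^{-t})^{-\alpha^2/2}\,e^{\delta^2t}\,\E[\Lambda_{y_t}^{-2\delta}]\,dt.\label{eq:second}
\end{align}
Since $\Lambda_y\ge L/16$, the range $t\le1$ contributes $O(1)$.

\medskip
\emph{Step 2: reduction to Brownian motion.} Let $t\ge1$. Map the strip $\mathbb R\times(0,\pi)$ to $\D$ by $\psi(w)=(e^w-i)/(e^w+i)$. For real $s\in[0,t]$ we have $|\psi'(s)|\ge e^{-s}$ and $|\psi(s)-y_t|\le3e^{-s}$. Use the standard decomposition
\[
\fh\circ\psi=N+\beta_{\operatorname{Re}(\cdot)}+h_2 .
\]
Here $N$ is the average over $\{0\}\times(0,\pi)$, and $\beta$ is a two-sided Brownian motion of variance $2$ with $\beta_0=0$. The lateral field $h_2$ is independent of $\beta$ and stationary under horizontal translations. Then
\[
\Lambda_{y_t}\ge3^{-2\alpha}e^N\int_0^te^{\beta_s+2\delta s}\,\nu_{h_2}(ds).
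\]

The covariance of $N$ with $\fh\circ\psi-N$ is a bounded continuous function. By Girsanov's theorem, removing the factor $e^{-2\delta N}$ from the moment of order $-2\delta$ therefore costs a factor $1+O(\delta)$, uniformly in $t$. A second use of Girsanov's theorem removes the drift $2\delta s$, and gives
\[
e^{\delta^2t}\,\E[\Lambda_{y_t}^{-2\delta}]\le(1+O(\delta))\,\E\Big[e^{\delta\beta_t}\Big(\int_0^te^{\beta_s}\nu_{h_2}(ds)\Big)^{-2\delta}\Big].
\]

Let $\bar\beta_t=\max_{[0,t]}\beta$, and let $\omega_t$ be the largest oscillation of $\beta$ over a unit subinterval of $[0,t]$. Restrict the integral to a unit subinterval containing the point where the maximum is reached, chosen as a function of $\beta$. By independence and stationarity, the contribution of $h_2$ factors out as $\E[\nu_{h_2}([0,1])^{-2\delta}]$. This tends to $1$, since the negative moments are finite. Uniformly in $t\ge1$, we thus have
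\begin{equation}\label{eq:J}
e^{\delta^2t}\,\E[\Lambda_{y_t}^{-2\delta}]\le(1+o(1))J_\delta(t),\qquad J_\delta(t)=\E\big[e^{-\delta(2\bar\beta_t-\beta_t)}e^{2\delta\omega_t}\big].
\end{equation}

\medskip
\emph{Step 3: the Brownian estimate.} By Pitman's theorem, $2\bar\beta_t-\beta_t$ has the law of $\sqrt{2t}\,R$, where $R$ is the norm of a standard Gaussian vector in $\mathbb R^3$. Covering $[0,t]$ by intervals of length two gives $\E[e^{\omega_t}]\le Ct$. By Jensen's inequality, $\E[e^{p\omega_t}]\le(Ct)^p$ for $p\in[0,1]$.

Put $t=r/\delta^2$. For fixed $r>0$, the variable $e^{2\delta\omega_t}$ is at least $1$ and its mean tends to $1$. Hence $J_\delta(r/\delta^2)\to\E[e^{-\sqrt{2r}R}]$. H\"older's inequality with exponents $4/3$ and $4$ gives, for $r\ge\delta^2$,
\[
J_\delta(r/\delta^2)\le\E\big[e^{-\frac43\sqrt{2r}R}\big]^{3/4}(Cr/\delta^2)^{2\delta}\le C'(1+r)^{-9/8+1/16}.
\]
This bound is integrable. By \eqref{eq:second}, \eqref{eq:J} and dominated convergence,
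\[
\limsup_{\alpha\downarrow1}\delta^2\,\E[V_\alpha^2]\le\int_0^\infty\E[e^{-\sqrt{2r}R}]\,dr=\E[R^{-2}]=1 .
\]
This is \eqref{eq:goal}.\qed

\subsection{Proof of Proposition \ref{prop:chaos}(ii)}

By (i), we can choose $\alpha_n\downarrow1$ so that $\delta_nV_{\alpha_n}\to1$ almost surely. This event does not depend on the embedding. Lemma \ref{lem:unif} then gives
\[
\delta_nV_{\alpha_n}(\D,\fh)\to\nu_\fh(\partial\D)\quad\text{almost surely}.
\]
This property is unaffected by adding a constant to the field. By the Cameron--Martin theorem, it also holds almost surely for $\fh+g$, for all $g$ in a countable family of smooth functions that is dense in $C(\overline\D)$. In other words,
\[
\delta_n\int e^{\alpha_ng}\,dV_{\alpha_n}^{\D,\fh}\to\int e^g\,d\nu_\fh .
\]
The total masses are bounded and $e^{\alpha_ng}\to e^g$ uniformly, so $\delta_nV_{\alpha_n}^{\D,\fh}\to\nu_\fh$ weakly. This convergence is preserved by adding constants and by $\Aut$. Lemma \ref{lem:unif} transfers it back to the unit disk.\qed

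\section{Comparison of the two clocks along a branch}\label{sec:clocks}

We return to the locally largest branch and abbreviate $V_\alpha(D,h)$ to $V_\alpha(D)$.

\begin{proposition}\label{prop:branch}
Almost surely, $\zeta=\infty$ and $a(u)=\int_0^uy_v\,dv$ for all $u\ge0$.
\end{proposition}

\subsection{Strategy for the proof of Proposition \ref{prop:branch}}

By \eqref{eq:cr} and Fubini's theorem, $\int V_\alpha(\inn\eta)\,M_D(d\eta)=k_\alpha V_\alpha(D)$. Lemma \ref{lem:comp} therefore gives, for every predictable $H\ge0$, the exact identity
\begin{equation}\label{eq:exact}
\E\sum_jH_{u_j}V_\alpha(U_j)=k_\alpha\,\E\int_0^\zeta H_u\,V_\alpha(C_{u-})\,du .
\end{equation}
After multiplication by $\delta^2$, the left side converges to $\E\int H\,da$. Proposition \ref{prop:chaos} suggests that the right side converges to $\E\int H_uy_u\,du$.

The difficulty is that $C_u$ is only known to be a quantum disk at typical times for $da$, and $du$ could a priori be singular to $da$. We exclude this by looking at the times when loops are found. These are stopping times for $Y$, and by Lemma \ref{lem:comp} they detect every predictable set of positive $du$-measure.

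For $K>1$, put
\[
\rho_K=K\wedge\inf\{s:Y_s\notin(1/K,K)\},\qquad\tau_K=\sigma(\rho_K).
\]
Then $\tau_K$ is a $\cG$-stopping time, $\tau_K<\zeta$, and $\tau_K\uparrow\zeta$ as $K\to\infty$. Let $(\alpha_n)$ be as in Proposition \ref{prop:chaos}, and define the predictable process
\[
w_u=\liminf_{n\to\infty}\ \delta_nV_{\alpha_n}(C_{u-}).
\]
We will prove the following two lemmas.

\begin{lemma}\label{lem:count}
Let $H_u=\one_E\one_{\{v<u\le v'\}}\one_{\{u\le\tau_K\}}$, where $0\le v<v'\le\infty$ and $E\in\cG_v$. Then
\[
\lim_{\alpha\downarrow1}\E\int H_u\,\delta V_\alpha(C_{u-})\,du=\E\int H_u\,da(u).
\]
\end{lemma}

\begin{lemma}\label{lem:pos}
Almost surely, $w_u>0$ for Lebesgue almost every $u<\zeta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:branch} given Lemmas \ref{lem:count} and \ref{lem:pos}]
Lemma \ref{lem:count} and Fatou's lemma give $\E\int H_uw_u\,du\le\E\int H\,da$ for all $H$ of the stated form. So
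\[
a(u\wedge\tau_K)-\int_0^{u\wedge\tau_K}w_v\,dv
\]
is a submartingale. It is continuous and has finite variation, so it is non-decreasing. Thus $w_u\,du\le da(u)$ on $(0,\zeta)$. By Lemma \ref{lem:pos}, $du$ is absolutely continuous with respect to $da$.

For each fixed $s$, Theorem \ref{thm:kam}(b) and Proposition \ref{prop:chaos}(ii) give $\delta_nV_{\alpha_n}(C_{\sigma(s)})\to Y_s$ almost surely on $\{s<\zeta_q\}$. By Fubini's theorem, $w_u=y_u$ for $da$-almost every $u$, and hence for Lebesgue almost every $u$. We have proved that
\begin{equation}\label{eq:oneside}
y_u\,du\le da(u).
\end{equation}

In particular $du\le K\,da(u)$ on $(0,\tau_K)$. We can now change variables and use Theorem \ref{thm:kam}(b) at fixed quantum times:
\[
\E\int_0^{\tau_K}\big|\delta V_\alpha(C_{u-})-y_u^\alpha\big|\,du\le K\,\E\int_0^{\rho_K}\big|\delta V_\alpha(C_{\sigma(s)})-Y_s^\alpha\big|\,ds\le K^4\,\E|\delta V_\alpha-1| .
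\]
Here $V_\alpha$ on the right refers to a unit disk, so the bound tends to $0$ by Proposition \ref{prop:chaos}(i). Lemma \ref{lem:count} with $H=\one_{(0,\tau_K]}$ then yields
\[
\E\int_0^{\tau_K}y_u\,du=\E[a(\tau_K)]\le K .
\]
Therefore \eqref{eq:oneside} is an equality on $(0,\tau_K)$, for every $K$. Finally, $\zeta=\int_0^{\zeta_q}ds/Y_s=\infty$ by Theorem \ref{thm:kam}(a).
\end{proof}

\subsection{The Markov property at stopping times}

\begin{lemma}\label{lem:strong}
Theorem \ref{thm:kam}(b) remains true when $s$ is replaced by a stopping time $\rho$ of $Y$.
\end{lemma}

\begin{proof}
Let $\rho_n=2^{-n}(\lfloor2^n\rho\rfloor+1)$. The statement holds at $\rho_n$, which takes countably many values. Letting $n\to\infty$ proves the part concerning the loop interiors and the domains cut off up to time $\rho$.

Now let $E\subset\{\rho<\zeta_q\}$ be an event determined by these surfaces and by $Y|_{[0,\rho]}$. By (E1) and the continuity of $\sigma$, we have $C_{\sigma(\rho_n)}\uparrow C_{\sigma(\rho)}$. Also $Y_{\rho_n}\to Y_\rho$. Uniformize the domains from a common interior point. The resulting embeddings $\phi_n$ of $(C_{\sigma(\rho_n)},h-\log Y_{\rho_n})$ converge to an embedding $\phi$ of $(C_{\sigma(\rho)},h-\log Y_\rho)$.

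Given $E\cap\{\rho_n<\zeta_q\}$, the field $\phi_n$ describes a unit disk. Fatou's lemma gives, for continuous $F\ge0$,
\begin{equation}\label{eq:dom}
\E\Big[\one_E\int F(f^*\phi)\,\mm(df)\Big]\le\PP(E)\,\Pi(F).
\end{equation}
Since $\Pi$ is finite on a sequence of open sets that exhausts the space, \eqref{eq:dom} extends to all measurable $F\ge0$. In particular $V_{3/2}(\D,\phi)\in(0,\infty)$ almost surely on $E$.

Let $F_0(\phi)=c\,V_{3/2}^{\D,\phi}(\frac12\D)/V_{3/2}(\D,\phi)$, where $c^{-1}=\int_{\frac12\D}(1-|x|^2)^{-2}dx$. Then $\int F_0(f^*\phi)\,\mm(df)=1$. Let $\Phi$ be a $[0,1]$-valued function of a quantum surface, and take $F=F_0\Phi$ in \eqref{eq:dom}. We find that $\E[\Phi(\phi)\mid E]$ is at most the mean of $\Phi$ for a unit disk. The same holds for $1-\Phi$, so there is equality.
\end{proof}

The times $a(u_j)$ can be enumerated by stopping times of $Y$. So, given the past of $Y$ at such a time, both $(U_j,h)$ and $(C_{u_j},h)$ are critical disks.

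\subsection{Proof of Lemma \ref{lem:count}}

Write $s_j=a(u_j)$. By \eqref{eq:exact} and $\delta k_\alpha\to1$, it is enough to show that
\begin{equation}\label{eq:lln}
\E\sup_{s\le\rho_K}\Big|\,\delta^2\sum_{s_j\le s}V_\alpha(U_j)-s\,\Big|\to0\qquad\text{as }\alpha\downarrow1 .
\end{equation}
The beta integral gives
\[
\int_0^\infty\ell^\alpha\frac{Y^2}{\ell^2(Y+\ell)^2}\,d\ell=k_\alpha Y^\delta .
\]
Lemma \ref{lem:strong} and \eqref{eq:kernel} then imply that
\[
\E\sum_{s_j\le\rho_K}\big|\delta^2V_\alpha(U_j)-\delta\ell_j^\alpha\big|=\E|\delta V_\alpha-1|\cdot\delta k_\alpha\,\E\int_0^{\rho_K}Y_s^\delta\,ds\longrightarrow0 .
\]

Next consider the martingale
\[
\delta\sum_{s_j\le s}\ell_j^\alpha-\delta k_\alpha\int_0^sY_r^\delta\,dr,
\]
stopped at $\rho_K$. Split it according to whether $\ell_j\le1$ or $\ell_j>1$. The first part has expected quadratic variation at most $\delta^2K\int_0^1\ell^{2\alpha-2}d\ell\le\delta^2K$. The second has expected total variation at most $2\delta K^3\int_1^\infty\ell^{\alpha-4}d\ell\le2\delta K^3$. By Doob's inequality, the supremum of the absolute value of the martingale tends to $0$ in $L^1$.

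Finally, $\delta k_\alpha\int_0^sY_r^\delta\,dr\to s$ uniformly for $s\le\rho_K$, since $Y$ stays in $(1/K,K)$ before $\rho_K$. This proves \eqref{eq:lln}.\qed

\subsection{Proof of Lemma \ref{lem:pos}}

We first show that $w_{u_j}>0$ for every $j$. Map $C_{u_j-}$ conformally to $\D$, and let $\phi$ be the transformed field. The loop becomes a bubble $\eta$, and $C_{u_j}$ becomes $D'=\D\setminus\overline{\inn\eta}$.

The bubble meets $\partial\D$ at a single point. We can therefore choose $x\in\partial\D$ and $r>0$ such that $B(x,3r)$ is disjoint from $\overline{\inn\eta}$. On $O=B(x,r)\cap\D$, the distances to $\partial D'$ and to $\partial\D$ coincide. Koebe's theorem gives $\CR(\cdot,\D)\le4\CR(\cdot,D')$ there. As $\lambda<1/2$,
\[
V_\alpha(C_{u_j-})\ge V_\alpha^{\D,\phi}(O)\ge\tfrac12V_\alpha^{D',\phi}(O).
\]

By Schwarz reflection, a Riemann map from $D'$ to $\D$ sends $O$ to a set that contains the intersection of $\D$ with a ball centered on $\partial\D$. By Lemma \ref{lem:strong}, $(D',\phi)$ is a critical disk. Its length measure has full support, so Proposition \ref{prop:chaos}(ii) gives $\liminf_n\delta_nV_{\alpha_n}^{D',\phi}(O)>0$. Hence $w_{u_j}>0$.

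Now apply Lemma \ref{lem:comp} with $\Phi(u,\eta)=\one_{\{w_u=0\}}$. The left side vanishes, and $M\ne0$. So $\{u<\zeta:w_u=0\}$ almost surely has Lebesgue measure zero.\qed

\section{Mating of trees for $\kappa=4$ and the conformally invariant distance}\label{sec:main}

For a loop $\cL$ of the nested CLE$_4$ and $u<\dd(\cL)$, let $D_u(\cL)$ be the unexplored component that contains $\cL$. As before, $\nu_h(\partial D_u)$ denotes the c\`adl\`ag boundary length process of a branch.

\begin{theorem}\label{thm:main}
Let the unit disk $(\D,h)$, the uniform exploration and the excursion $(A,B)$ be coupled as in \cite[Theorem 5.5]{AHPS}, with the normalization \eqref{eq:unit}. Almost surely, for every loop $\cL$ of the nested CLE$_4$,
\begin{equation}\label{eq:main}
A_{t(\cL)}=\frac\pi2\int_0^{\dd(\cL)}\nu_h(\partial D_u(\cL))\,du
\qquad\text{and}\qquad
\dd(\cL)=\frac2\pi\int_0^{A_{t(\cL)}}\frac{db}{|Z_{t(\cL)}(b)|}.
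\end{equation}
In particular, $(A,B)$ determines $\dd(\cL)$ for every loop, where loops are labeled by their times $t(\cL)$. Moreover, if $z$ is sampled from $\mu_h$ normalized to be a probability measure, then almost surely
\begin{equation}\label{eq:point}
A_{t_z}=\frac\pi2\int_0^\infty\nu_h(\partial D_u(z))\,du .
\end{equation}
\end{theorem}

\begin{proof}
Call $\D$ the cell of generation $0$. The loop interiors and the cut-off domains of the locally largest branch of a cell are the cells of the next generation. By Lemma \ref{lem:strong}, (E2) and induction, each cell is a critical disk given its length, and it carries an independent uniform exploration.

Adding a constant to the field multiplies $a$ and $y$ by the same factor. So Proposition \ref{prop:branch} holds in every cell. By \eqref{eq:level}, the level $b$ satisfies
\begin{equation}\label{eq:db}
db=\tfrac\pi2\,\nu_h(\partial D_u)\,du
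\end{equation}
along the locally largest branch of every cell.

We check that each loop is reached through finitely many cells, a fact that also underlies \cite[Theorem 1.1]{AdS}. By iteration, it suffices to treat an outermost loop $\cL$. Let $m(\alpha)$ be the expected sum of the $\alpha$th powers of the lengths cut off by the first branch. By Theorem \ref{thm:kam}(a),
\[
m(\alpha)=\int_0^\infty e^{t\Psi(\alpha)}dt\int_{1/2}^1(1-x)^{\alpha-2}x^{-2}\,dx .
\]
Since $\Psi(2)=-2$, this tends to $1/2$ as $\alpha\uparrow2$. Fix $\alpha<2$ with $m(\alpha)<1$. The sum of $V_\alpha$ over the cells reached by $n$ successive cut-offs has mean $m(\alpha)^n\pi^{-\delta}\Gamma(\delta)$, so it tends to $0$ almost surely. On the other hand, conformal radii in $\D$ are at most $1$, so any cell that contains $\inn\cL$ has $V_\alpha\ge\cM_h^\alpha(\inn\cL)>0$. Thus only finitely many of these cells contain $\cL$.

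It follows that \eqref{eq:db} holds along the whole branch towards any loop $\cL$. Integrating gives the first identity in \eqref{eq:main}. The component at level $b$ has length $|Z_{t(\cL)}(b)|$, so dividing \eqref{eq:db} by this length and integrating gives the second.

Finally, $z$ is independent of the exploration. It is therefore surrounded by nested loops $\cL^1,\cL^2,\dots$ that shrink to $z$, and the increments of $\dd(\cL^k)$ are independent exponential variables. Hence $\dd(\cL^k)\to\infty$. Also $|t_z-t(\cL^k)|\le\mu_h(\inn\cL^k)\to0$. Letting $k\to\infty$ in \eqref{eq:main} proves \eqref{eq:point}.
\end{proof}

\subsection{Consequences}

The Markov property can now be stated in the conformally invariant clock. In the corollary below, the components that lie inside no discovered loop are those left by the CLE$_4$ metric ball of radius $u$ around $\partial\D$.

\begin{corollary}\label{cor:markov}
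The process $(\log\nu_h(\partial C_u))_{u\ge0}$ is the L\'evy process with exponent \eqref{eq:psi}. For fixed $u$, condition on the genealogy and the boundary lengths of the unexplored components up to time $u$. Then the unexplored components at time $u$ are independent critical disks with the given lengths.
\end{corollary}

\begin{proof}
Proposition \ref{prop:branch} says that $u=\int_0^{a(u)}ds/Y_s$. With Theorem \ref{thm:kam}(a), this gives the first assertion. It also shows that $a(u)$ is a stopping time of $Y$, and that the birth times of the cells of the first generation are functions of $Y$.

By Lemma \ref{lem:strong}, given $Y|_{[0,a(u)]}$, the surface $C_u$ and the cells of the first generation born by time $u$ are independent critical disks. By (E2), these cells carry independent explorations. We repeat the argument in each of them, for the time that remains until $u$.

After $n$ steps, the components at time $u$ belonging to the first $n$ generations are independent critical disks given the lengths revealed so far. They are also conditionally independent of the decorated cells still to be examined, which determine all the remaining lengths. Every component contains a loop, so it belongs to a finite generation.
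\end{proof}

The next statement is a critical counterpart, without marked points, of D.~Wu's subcritical welding theorem for SLE bubbles \cite{Wu}.

\begin{corollary}\label{cor:bubble}
Let $(\D,\phi)$ be a unit disk, and sample $\eta$ independently from $M$. The quantum length of $\eta$ is distributed according to the infinite measure $\ell^{-2}(1+\ell)^{-2}d\ell$ on $(0,\infty)$. Given this length, the two sides of $\eta$ are independent critical disks of lengths $\ell$ and $1+\ell$.
\end{corollary}

\begin{proof}
Let $\Phi\ge0$ be a function of two quantum surfaces, and consider
\[
\E\sum_{u_j\le1}\Phi\big((U_j,h-\log y_{u_j-}),\,(C_{u_j},h-\log y_{u_j-})\big).
\]
For each fixed $u$, the surface $(C_u,h-\log y_u)$ is a unit disk. By Lemma \ref{lem:comp}, the expression is therefore the integral of $\Phi$ over the two sides of $\eta$. By Lemma \ref{lem:strong} and the L\'evy measure in \eqref{eq:psi}, it is also the integral of $\Phi$ against the measure in the statement.
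\end{proof}

For the last corollary, consider a $3/2$-stable map of perimeter $2n$. This is a bipartite Boltzmann map whose weights are critical non-generic of type $2$, as in \cite[Section 1.2]{Kam}. Let $f_r$ be its root face, let $f_1,f_2,\dots$ be its faces in decreasing order of degree, and let $d^\dagger$ be the dual graph distance. List the loops $\cL_{(1)},\cL_{(2)},\dots$ of the non-nested CLE$_4$ in decreasing order of quantum length, with the conventions of \cite{Kam}.

\begin{corollary}\label{cor:maps}
As $n\to\infty$, in law for the product topology,
\[
\Big(\frac{\deg f_i}{2n},\ \frac{2\,d^\dagger(f_r,f_i)}{\log n}\Big)_{i\ge1}\Longrightarrow\big(\nu_h(\cL_{(i)}),\ \dd(\cL_{(i)})\big)_{i\ge1}.
\]
\end{corollary}

\begin{proof}
In \cite[Theorem 1.4]{Kam}, this convergence is proved with $\dd(\cL)$ replaced by the integral of the reciprocal boundary length along the branch towards $\cL$, taken in the clock of Theorem \ref{thm:kam}. By \eqref{eq:level} and \eqref{eq:main}, that integral equals $\dd(\cL)$.
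\end{proof}

\subsection{Discussion and outlook}

Theorem \ref{thm:main} shows that the time change in \cite[Theorem 1.3]{Kam} is the identity, in the units \eqref{eq:unit}. It also shows that the right side of the second formula in \eqref{eq:main} does not depend on the field, although the integrand and the upper limit both do.

Two questions remain open. First, we recover only distances to the boundary from the excursion. The distance between two arbitrary loops should also involve the positions at which loops are attached. Second, it is conjectured in \cite[Section 5.2.1]{AHPS} that the excursion determines the whole decorated surface up to countably many rotations. We do not prove this. Theorem \ref{thm:main} shows that the Poisson clock of the exploration is not part of the missing information.

\end{document}
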